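\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Js}{J_{\mathrm s}}
\newcommand{\eps}{\varepsilon}

\title{Orders and enumeration of simple Jordan loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jordan loops are the commutative loops in which $x^2(yx)=(x^2y)x$. We show that
the orders of finite simple nonassociative Jordan loops are exactly the integers
$n\ge 6$, $n\ne 9$. The number of such loops is $((1+o(1))n/e^2)^{n^2/2}$ for
even $n$, and lies between $n^{(1/8-o(1))n^2}$ and $n^{(1/6+o(1))n^2}$ for odd
$n$. For every large $n$ we construct one that is $1$-generated, hence not power
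associative, and for every large odd $n$ one with no proper nontrivial subloop.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{loop} is a set $Q$ with a multiplication that has a neutral element $1$
and whose left and right translations are bijections; see \cite{Bruck} for the
basic theory. We write $L_x$ for the translation $y\mapsto xy$. A \emph{Jordan
loop} is a commutative loop satisfying
\begin{equation}\label{eq:J}
    x^2(yx)=(x^2y)x, \tag{J}
\end{equation}
that is, one in which $L_x$ and $L_{x^2}$ always commute. A loop is
\emph{simple} if it has no proper nontrivial normal subloop, and \emph{power
associative} if its $1$-generated subloops are groups. All loops in this paper
are finite.

Answering a question of Goodaire and Keeping \cite{GK}, who had dealt with even
orders, Kinyon, Pula and Vojt\v{e}chovsk\'y \cite{KPV} proved that the orders of
nonassociative Jordan loops are the integers $n\ge 6$, $n\ne 9$. Their computer
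search in order $9$ was replaced with a proof by Pula \cite{Pula}. They also
found simple examples of orders $2^m-1$, and their examples of prime order are
simple automatically. We show that simple examples exist in all admissible
orders, and we estimate how many there are. Let $J(n)$ be the number of Jordan
loops of order $n$ and $\Js(n)$ the number of simple nonassociative ones, both
up to isomorphism.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item[(i)] A simple nonassociative Jordan loop of order $n$ exists if and only
if $n\ge 6$ and $n\ne 9$.
\item[(ii)] For even $n\to\infty$, both $\Js(n)$ and $J(n)$ are of the form
$\bigl((1+o(1))n/e^2\bigr)^{n^2/2}$.
\item[(iii)] For odd $n\to\infty$,
\[
    n^{(1/8-o(1))n^2}\le \Js(n)\le J(n)\le n^{(1/6+o(1))n^2}.
\]
\end{enumerate}
\end{theorem}

Thus $\log J(n)$ always has order of magnitude $n^2\log n$, but the constant
depends on the parity of $n$. We have not been able to close the gap in (iii).

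Problem 5.7 of \cite{KPV} asks for the orders of Jordan loops that are
nonassociative in a stronger sense, namely $1$-generated and not power
associative. It asks in particular whether a prime or a power of $2$ can occur.
We prove that all but finitely many integers occur.

\begin{theorem}\label{thm:mono}
For every sufficiently large $n$ there is a simple Jordan loop of order $n$ that
is $1$-generated and not power associative. It can be chosen with no proper
nontrivial subloop if and only if $n$ is odd.
\end{theorem}

We do not estimate the threshold. For commutative loops that are not required
to satisfy \eqref{eq:J}, nonassociative examples without proper nontrivial
subloops were given by Beaudry and Marchand \cite{BM} in all odd orders $n\ge7$.

In \S\ref{sec:patch} we explain how to assemble a Jordan loop from partial
multiplication tables. This reduces our constructions to decompositions of
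graphs. Part (i) of Theorem \ref{thm:main} is proved in \S\ref{sec:simple}. The
loops used there are essentially those of \cite{GK,KPV}, and what we add is
their simplicity.

Part (ii) and the lower bound in (iii) are proved in \S\ref{sec:count}; part
(ii) rests on the enumeration of $1$-factorizations in \cite{FJS}. The upper
bound in (iii) is proved in \S\ref{sec:upper}, by estimating how much of a pair
of commuting permutations is determined by its values on a random set. Theorem
\ref{thm:mono} is proved in \S\ref{sec:mono}.

\section{The patching construction}\label{sec:patch}

The following is a variant of the familiar construction of quasigroups from
pairwise balanced designs. Let $Q$ be a set with a distinguished element $1$,
and let $Q\setminus\{1\}$ be partitioned into subsets called \emph{fibres}.
Given a commutative partial multiplication on $Q$, let $D(x)$ be the set of all
$y$ for which $xy$ is defined. We call the partial multiplication a \emph{patch}
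if
\begin{enumerate}
\item each $L_x$ is a permutation of $D(x)$, and $L_1$ is the identity on $D(1)$;
\item for $x,x'$ in the same fibre, $D(x)=D(x')$ and $L_xL_{x'}=L_{x'}L_x$;
\item whenever $x^2$ is defined, it equals $1$ or lies in the fibre of $x$.
\end{enumerate}
For distinct fibres $F,F'$, a patch is defined on all of $F\times F'$ or on none
of it. In the first case we say that it \emph{joins} $F$ and $F'$.

\begin{lemma}\label{lem:glue}
Suppose that every product other than $1\cdot1$ is defined in exactly one member
of a family of patches. Then these products, with $1\cdot 1=1$, make $Q$ a
Jordan loop.
\end{lemma}

\begin{proof}
Let $x\ne 1$. The sets $D(x)$ belonging to the various patches partition $Q$, so
$L_x$ is a permutation of $Q$. Either $x^2=1$, or $x^2$ lies in the fibre of $x$
and $L_{x^2}$ commutes with $L_x$ on each of these sets.
\end{proof}

Here are our three basic patches.

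\smallskip
\emph{Cores.} Let $A$ be an abelian group with one distinguished subgroup, or
with two that intersect trivially. We call these subgroups \emph{holes}, and the
elements outside them \emph{active}. Identify $A$ with a subset of $Q$ so that
zero becomes the neutral element, the active elements form a union of fibres,
and so do the nonzero elements of each hole. Assume that for active $x$ the
element $2x$ is zero or lies in the fibre of $x$. Put $xy=x+y$ unless $x$ and
$y$ lie in a common hole. Then $D(x)=A$ for active $x$, and $D(x)=A\setminus H$
for nonzero $x$ in a hole $H$, so this is a patch. When no hole is mentioned,
the only hole is $\{0\}$.

\smallskip
\emph{Blocks of type $(r,s)$.} Let $S_1,\dots,S_r$ be disjoint sets of size $s$,
each a union of fibres. If $r\ge3$ is odd, index them by $\Z_r$, identify $S_g$
with $\{g\}\times\Z_s$, and put
\[
    (g,a)(h,b)=\bigl((g+h)/2,\,a+b\bigr)\qquad(g\ne h).
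\]
If $r=4$ and $s$ is even, let $\ell_1,\dots,\ell_4$ be the subgroups of order
$3$ of $\Z_3^2$, identify $S_i$ with $(\ell_i\setminus\{0\})\times\Z_{s/2}$, and
multiply elements of different $S_i$ by adding them in $\Z_3^2\times\Z_{s/2}$.
In both cases the translations by elements of one $S_i$ are commuting
permutations of the union of the others. So we have a patch, which joins the
fibres lying in different $S_i$. These tables are the off-diagonal parts of
Foguel's amalgam \cite{Foguel}, as used in \cite[\S3]{KPV}, and of the loops in
\cite[\S4]{KPV}.

\smallskip
\emph{Cones.} Let $r$ be even, let $F_g=\{g\}\times\Z_w$ $(g\in\Z_r)$ be fibres,
and let $E$ be a union of other fibres with $|E|=(r-1)w$. Label the elements of
$E$ as $[d,a]$, with $0\ne d\in\Z_r$ and $a\in\Z_w$. Choose a proper edge
coloring $\chi$ of the complete graph on $\Z_r$ with the $r-1$ colors
$\Z_r\setminus\{0\}$, and put
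\[
    (g,a)(h,b)=[\chi(g,h),a+b]\quad(g\ne h),\qquad [d,a](g,b)=(g+d,a+b).
\]
The elements of $E$ act as translations of $\Z_r\times\Z_w$. Two elements of
$F_g$ act by the same permutation on first coordinates and by translations on
second coordinates. Hence this is a patch, the \emph{cone with apex $E$}. It
joins the $F_g$ to each other and to the fibres in $E$. It is modeled on the
doubling construction for Steiner triple systems; compare \cite[\S6]{KPV}.

\smallskip
For patches of these kinds, the hypothesis of Lemma \ref{lem:glue} says that
every fibre is active in exactly one core and every two fibres are joined
exactly once. The next lemma will take care of the pairs that are left unjoined
at the end of a construction. We deduce it from a theorem of Barber, K\"uhn, Lo
and Osthus \cite[Theorem 1.1]{BKLO}: there is $\eta_0>0$ such that, for large
$v$, a graph on $v$ vertices with minimum degree at least $(1-\eta_0)v$ is an
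edge-disjoint union of triangles, provided that its degrees are even and its
number of edges is divisible by $3$.

\begin{lemma}\label{lem:dec}
There are $\eta>0$ and $v_0$ such that every graph on $v\ge v_0$ vertices with
minimum degree at least $(1-\eta)v$ is an edge-disjoint union of copies of
$K_3$, $K_4$ and $K_5$, with each vertex in at most $37$ copies of $K_4$. If all
degrees are even, no $K_4$ is needed.
\end{lemma}

\begin{proof}
Put $\eta=\min(\eta_0/2,1/20)$. Define a graph $T$ with two \emph{ends}
$u_1,u_2$ and nine \emph{inner} vertices, the $2$-subsets of $\{1,\dots,5\}$
other than $\{1,2\}$. It is the edge-disjoint union of five copies of $K_4$, of
which the $i$th consists of the inner vertices containing $i$, together with
$u_i$ if $i\le2$. The ends are nonadjacent and have degree $3$, and the inner
vertices have degree $6$.

Pair off the vertices of odd degree in the given graph. For each pair in turn,
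delete the edges of a copy of $T$ with that pair as its ends, never using a
vertex as an inner vertex more than $18$ times. This can be done greedily, one
inner vertex at a time. Indeed, at most $(9v/2)/18=v/4$ vertices ever reach the
limit, and each vertex loses at most $111$ edges, so any six vertices keep at
least $7v/10-666$ common neighbors. Now all degrees are even. Deleting the edges
of at most two copies of $K_5$ makes the number of edges divisible by $3$, and
what remains decomposes into triangles.
\end{proof}

\section{Simple loops of every admissible order}\label{sec:simple}

Recall that the cosets of a normal subloop $N$ all have size $|N|$ and are the
classes of a congruence, which we denote by $\equiv$. A proper subloop contains
at most half of the elements of a loop. Note also that a simple commutative loop
with a proper nontrivial subloop cannot be associative. This remark applies to
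all the simple loops of this section and the next.

For even $n\ge6$, let $G_n$ be obtained from $n-1$ fibres of size $1$, each with
core $\Z_2$, and one block of type $(n-1,1)$. This is the loop of exponent $2$
from \cite{GK}.

\begin{proposition}\label{prp:even}
The loop $G_n$ is simple.
\end{proposition}

\begin{proof}
The nonidentity elements are the residues modulo $m=n-1$, and translations of
$\Z_m$ are automorphisms. Given a nontrivial normal subloop $N$, we may
therefore assume that it contains the residue $0$. For a residue $y\ne0$ we have
$y\equiv 0\cdot y=y/2$, so $3y/4=y\cdot(y/2)$ is congruent to $y\cdot y$ and
lies in $N$. Thus $3\Z_m\subseteq N$. The set $N\cap\Z_m$ is closed under
averaging and halving, hence under doubling and addition. If $N\ne G_n$, it
follows that $|N|=m/3+1$. This number lies strictly between $n/3$ and $n/2$, so
it does not divide $n$, a contradiction.
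\end{proof}

Now let $s$ be even, and assume that either $r\ge3$ is odd, or $r=4$ and
$s\ge4$. Take fibres $S_1,\dots,S_r$ of size $s$, join them by a block of type
$(r,s)$, and make each $C_i=S_i\cup\{1\}$ a core $\Z_{s+1}$. If $r=4$ and $3$
divides $s+1$, arrange that the two elements of order $3$ in $C_i$ have the same
first coordinate in the block, which is possible since $s/2\ge2$. Call the
resulting Jordan loop $Q_{r,s}$.

\begin{proposition}\label{prp:odd}
The loop $Q_{r,s}$ is simple.
\end{proposition}

\begin{proof}
Suppose that $N$ is a proper nontrivial normal subloop. The numbers
$d_i=|N\cap C_i|$ are odd, and $|N|=\sum_i d_i-(r-1)$. A coset $K\ne N$ meets
$S_i$ in $0$ or $d_i$ elements, so
\begin{equation}\label{eq:miss}
    \sum_{i:\,K\cap S_i=\emptyset}d_i=r-1.
\end{equation}
In particular, $K$ cannot meet every $S_i$.

Let $r$ be odd. Choose $g$ with $d_g>1$, and distinct $x,x'\in N\cap S_g$. For
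$y\in S_h$ with $h\ne g$, the products $xy$ and $x'y$ are distinct congruent
elements of $S_{(g+h)/2}$. Hence $N$ meets every $S_i$. But then a coset $K$
that meets $S_h$ meets $S_{(i+h)/2}$ for every $i$, a contradiction.

Let $r=4$. If $x\in N\cap S_i$ and $y\notin C_i$, then the first coordinates of
$y$, $xy$, $x(xy)$ form a coset of $\ell_i$ other than $\ell_i$, so $yN$ meets
$S_j$ for all $j\ne i$. If $N$ met two of the $S_i$, two applications of this
remark would show that a coset $K\ne N$ meets all four. Hence $N\subseteq C_i$
for some $i$. Applying \eqref{eq:miss} to $yN$ with $y\notin C_i$ gives $d_i=3$.
So $N=\{1,x,x'\}$, where $x$ and $x'$ have the same first coordinate. Then $xy$
and $x'y$ are distinct congruent elements of one $S_j$ with $j\ne i$, although
$d_j=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The condition is necessary by \cite{KPV,Pula}. For even $n\ge6$ use $G_n$. For
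odd $n\ge7$, $n\ne9$, use $Q_{r,(n-1)/r}$, where $r\ge3$ is an odd divisor of
$n-1$ if there is one, and $r=4$ otherwise.
\end{proof}

\section{Counting simple Jordan loops}\label{sec:count}

In this section and the next we count multiplication tables on a fixed set with
a fixed neutral element. Passing to isomorphism classes changes the count by a
factor of at most $n!$, which our error terms absorb.

The number of Latin squares of order $d$ is $((1+o(1))d/e^2)^{d^2}$; see
\cite[Chapter~17]{vLW}. We also need the corresponding upper bound for symmetric
squares, and we include the standard argument.

\begin{lemma}\label{lem:sym}
There are at most $((1+o(1))d/e^2)^{d^2/2}$ symmetric Latin squares of order $d$.
\end{lemma}

\begin{proof}
Choose the diagonal, and then place the symbols one at a time. When $k$ symbols
remain, the empty cells form a graph of maximum degree at most $k$. The next
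symbol occupies a perfect matching of the subgraph induced on the rows that do
not have it on the diagonal. By the Kahn--Lov\'asz inequality \cite{AF}, a graph
with at most $d$ vertices and maximum degree at most $k$ has at most
$(k!)^{d/2k}$ perfect matchings. Stirling's formula, applied to
$d^d\prod_{k=1}^d(k!)^{d/2k}$, gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The upper bound follows from Lemma \ref{lem:sym}. A $1$-factorization of the
complete graph on $Q$ defines a commutative loop of exponent $2$, in which $xy=z$
when the edges $\{x,y\}$ and $\{1,z\}$ lie in the same factor. This loop is
Jordan and determines the factorization. By Ferber, Jain and Sudakov
\cite[Theorem 1.2]{FJS}, $K_n$ has at least $((1-o(1))n/e^2)^{n^2/2}$
$1$-factorizations. It remains to show that far fewer commutative loops fail to
be simple.

Consider those with a normal subloop of order $d$ and index $k$, where
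$2\le d\le n/2$. There are at most $n^n$ choices for the cosets and
$k^{k(k+1)/2}$ for the quotient. If $d\le\sqrt n$, each product then has at most
$\sqrt n$ possible values, and we obtain at most $n^{n^2/8+n^2/4+O(n)}$ loops.
If $d>\sqrt n$, there are at most $n^n$ quotients. The table then consists of
$\binom k2$ Latin squares of order $d$, their transposes, and $k$ symmetric
Latin squares of order $d$. This gives at most $((1+o(1))n/(2e^2))^{n^2/2}$
loops. Both bounds remain negligible after summing over $d$.
\end{proof}

\begin{proposition}\label{prp:lower}
For odd $n\to\infty$ we have $\Js(n)\ge n^{(1/8-o(1))n^2}$.
\end{proposition}

\begin{proof}
Fix an odd $r\ge3$. Let $Q=\{1\}\cup(V\times\Z_2)$, where $|V|=(n-1)/2$. The
fibres are the sets $\{u\}\times\Z_2$, each with core $\Z_3$, so that squaring
interchanges the two elements of a fibre. Partition $V$ into sets $V_g$
$(g\in\Z_r)$ of a common size $q$ and a set $W$ with $|W|<r$.

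For each pair $\{g,h\}$ of distinct residues, choose any Latin square with rows
$V_g$, columns $V_h$ and symbols $V_{(g+h)/2}$, and denote its entries by
$u\circ v=v\circ u$. The rule $(u,a)(v,b)=(u\circ v,a+b)$ defines a patch that
joins the fibres belonging to different $V_g$. The pairs that remain unjoined
form $r$ edge-disjoint graphs: the complete graph on $V_0\cup W$ and, for
$g\ne0$, the complete graph on $V_g\cup W$ without the edges inside $W$. For
large $n$ we can decompose each of them by Lemma \ref{lem:dec}, and place a
block of type $(k,2)$ on each $K_k$. This yields a Jordan loop.

Except in the cores and the blocks of type $(4,2)$, our patches satisfy
$x^2y=(xy)^2$. For a given $x\ne1$ this equation therefore holds for all but
$O(r)$ elements $y$. If $x$ lies in a normal subloop $N$, then for each such $y$
we have $xy\equiv y\equiv x^2y=(xy)^2$, so $xy\in N$ and $y\in N$. Thus
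$|N|>n/2$, and the loop is simple.

Different choices of the Latin squares give different tables. Their number is
\[
    \bigl((1+o(1))q/e^2\bigr)^{\binom r2q^2}=n^{(1-1/r-o(1))n^2/8},
\]
and $r$ can be arbitrarily large.
\end{proof}

\section{An upper bound in the odd order case}\label{sec:upper}

We will reveal the rows of the multiplication table in random order, as in
Radhakrishnan's proof of Br\'egman's theorem \cite{Rad} and in the work of
Linial and Luria \cite{LL}. By commutativity, a row is already known on a random
set of columns when its turn comes. Our task is to bound the freedom that then
remains in the two rows $L_x$ and $L_{x^2}$.

Fix $\eps>0$ and an integer $\lambda\ge2$. Let $\Omega$ be a set of size $n$,
partitioned into \emph{classes} of size at most $\lambda$. Call a pair $(a,b)$
of permutations of $\Omega$ \emph{good} if $ab=ba$ and the points $y$, $ay$,
$by$ are distinct for every $y$. Its \emph{arcs} are the $2n$ arrows $y\to ay$
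and $y\to by$, and its \emph{orbits} are those of $\langle a,b\rangle$.

\begin{lemma}\label{lem:tiles}
There is $M=M(\eps)$ such that, for every good pair, the orbits can be
partitioned into sets of size at most $M$ with at most $\eps n$ arcs running
between different sets.
\end{lemma}

\begin{proof}
We use the usual ball-growing argument in the undirected graph formed by the
arcs. In the subgraph induced on the points not yet used, let $B_j$ be the ball
of radius $j$ about some point. Take the least $j$ with
$|B_{j+1}|\le(1+\eps/4)|B_j|$. As $a$ and $b$ commute, $|B_i|\le(2i+1)^2$ for
all $i$, so $j$ and $|B_j|$ are bounded in terms of $\eps$. At most
$4|B_{j+1}\setminus B_j|\le\eps|B_j|$ arcs connect $B_j$ to the other unused
points. Remove $B_j$ and repeat.
\end{proof}

For $K\subseteq\Omega$, let $\partial K=(a^{-1}K\cup b^{-1}K)\setminus K$ be the
set of tails of the arcs entering $K$.

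\begin{lemma}\label{lem:boundary}
Let $K$ be a nonempty subset of an orbit $O$ of a good pair. Then
$|\partial K|\ge\min(2,|O\setminus K|)$.
\end{lemma}

\begin{proof}
The pair $(\alpha,\beta)=(a^{-1},b^{-1})$ is also good. If $\partial K$ is
empty, then $K=O$. Suppose that $\partial K=\{y\}$. If $\alpha K=K$, then
$\partial K=\beta K\setminus K$ is invariant under $\alpha$, contrary to
$\alpha y\ne y$. Hence $y\in\alpha K$, and likewise $y=\beta w$ for some
$w\in K$. Since $\alpha w\ne\beta w=y$, we have $\alpha w\in K$, and so
$\alpha y=\beta\alpha w\in K\cup\{y\}$. By symmetry $\beta y\in K\cup\{y\}$.
Therefore $K\cup\{y\}=O$.
\end{proof}

For each good pair fix a partition as in Lemma \ref{lem:tiles}. We call its
parts \emph{tiles}, and the arcs between different tiles \emph{crossing}. An
\emph{atom} is a nonempty intersection of a tile and a class. Given a union $S$
of classes, form a graph on $\Omega$ by connecting any two points of the same
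atom, and the two ends of any noncrossing arc with tail in $S$. The components
of this graph are the \emph{clusters}; each lies in one tile. Put
\[
    \kappa(a,b,S)=\#\text{clusters}-\#\text{tiles}+\#\text{crossing arcs}.
\]
Note that $0\le\kappa\le3n$, and that $\kappa$ does not increase when $S$ grows.

\begin{lemma}\label{lem:code}
There is $C=C(\eps,\lambda)$ such that at most $C^nn^k$ good pairs $(a,b)$ have
prescribed restrictions to $S$ and satisfy $\kappa(a,b,S)=k$.
\end{lemma}

\begin{proof}
Specify for each point which of its two outgoing arcs are crossing ($4^n$
choices), and specify the atoms (at most $\lambda^n$ choices). This determines
the clusters. Mark one cluster in every tile (at most $2^n$ choices), and name
for each unmarked cluster the marked cluster in its tile (at most $n$ choices
each). This determines the tiles. Finally, there are at most $M$ choices for the
head of a noncrossing arc, and $n$ for the head of a crossing arc. So
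$C=8\lambda M^2$ will do.
\end{proof}

\begin{lemma}\label{lem:third}
Let $(a,b)$ be good, and let $S_t$ contain each class independently with
probability $t$. Then
\[
    \int_0^1\Ex\,\kappa(a,b,S_t)\,dt\le(1/3+2\eps)n.
\]
\end{lemma}

\begin{proof}
Fix a tile $P$. Let $c$ be the number of clusters in $P$, and let
$f(t)=\Ex(c-1)$. Let $\gamma$ be the number of crossing arcs with head in $P$,
and let $\delta=\sum_H(|H|-1)$, the sum being over the atoms of $P$. Then
$f(0)=|P|-\delta-1$.

Call an atom of $P$ \emph{open} if it lies in $S_t$, and \emph{closed}
otherwise. These atoms belong to different classes, so they are open
independently. For a cluster $K\subseteq P$, let $m(K)$ be the number of atoms
of $P$ that meet $\partial K$. An open atom meets no such $\partial K$. Opening
a closed atom $H$ merges its cluster with exactly those clusters $K\subseteq P$
for which $H$ meets $\partial K$. Differentiating with respect to the
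probability of each atom (the Margulis--Russo formula), we obtain
\begin{equation}\label{eq:russo}
    -(1-t)f'(t)=\Ex\sum_{K\subseteq P}m(K).
\end{equation}

Lemma \ref{lem:boundary} shows that $\sum_K\min(2,|\partial K|)\ge2(c-1)$: every
term is at least $1$ if $c=2$, and equals $2$ if $c\ge3$. Discarding the tails
outside $P$, we get
\[
    \sum_K\min(2,|\partial K\cap P|)\ge2(c-1)-\gamma.
\]
Now $m(K)\ge\min(2,|\partial K\cap P|)$, except when $\partial K\cap P$ has at
least two points and lies in a single atom $H$, in which case $m(K)=1$. Such an
atom $H$ is closed and has $|H|\ge2$, and $K$ receives at least two of the
$2|H|$ arcs with tail in $H$. So $H$ accounts for at most $|H|\le2(|H|-1)$
exceptional clusters. As each atom is closed with probability $1-t$,
\eqref{eq:russo} gives
\[
    -(1-t)f'(t)\ge2f(t)-\gamma-2(1-t)\delta.
\]
Put $I=\int_0^1f(t)\,dt$. Integration by parts yields
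$f(0)-I\ge2I-\gamma-\delta$, whence $I\le(|P|+\gamma)/3$. It remains to sum over
the tiles and add the at most $\eps n$ crossing arcs.
\end{proof}

\begin{proposition}\label{prp:upper}
For odd $n\to\infty$ we have $J(n)\le n^{(1/6+o(1))n^2}$.
\end{proposition}

\begin{proof}
In a symmetric Latin square of odd order every symbol occurs on the diagonal.
So squaring is a permutation $\sigma$ of $Q$, and its only fixed point is $1$.
We fix $\sigma$, at the price of a factor $n!$.

Cut each cycle of $\sigma$ on $Q\setminus\{1\}$ into \emph{couples}
$(x,\sigma x)$, with one element left over if the cycle has odd length. For
every couple, $(L_x,L_{\sigma x})$ is a good pair. The classes of $\Omega=Q$ are
$\{1\}$, the odd cycles of length between $3$ and $\lambda$, which we call
\emph{short}, and the individual couples and leftover elements of all other
cycles.

Consider a Jordan loop with squaring map $\sigma$, and a linear order on the
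classes. For a class $G$, let $S_G$ be the union of $G$ and all earlier classes.
We assign costs to the couples and leftover elements in $G$ as follows.
\begin{enumerate}
\item A couple $(x,\sigma x)$ costs $\kappa(L_x,L_{\sigma x},S_G)$.
\item The leftover element $x$ of a short cycle costs the number of orbits of
$\langle L_{\sigma x},L_{\sigma^{-1}x}\rangle$ that are disjoint from $S_G$.
\item Any other leftover element costs $n$.
\end{enumerate}

Order the classes by independent uniform random times in $[0,1]$. Given that $G$
has time $t$, the other classes precede it independently with probability $t$.
By Lemma \ref{lem:third}, a couple has expected cost at most $(1/3+2\eps)n$. In
(2) the elements $1$, $\sigma x$, $\sigma^{-1}x$ are distinct, so every orbit
has at least three points. An orbit is disjoint from $S_G$ with probability at
most $1/2$, so the expected cost is at most $n/6$. There are at most $n/\lambda$
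elements as in (3). Consequently, every loop admits an order with total cost at
most
\[
    B=(1/6+\eps+1/\lambda)n^2.
\]

To describe the loop, first record such an order, the list of costs, and all
products of two elements of the same class. There are $n^{O(n)}$ possibilities.
Then go through the classes in order. When $G$ is reached, its rows are known on
$S_G$, by commutativity. By Lemma \ref{lem:code}, a couple of cost $k$ has at
most $C^nn^k$ possible pairs of rows. We treat the leftover element $x$ of a
short cycle after the couples of that cycle. Then $L_x$ commutes with the known
permutations $L_{\sigma x}$ and $L_{\sigma^{-1}x}$, so it is determined on each
of their orbits by a single value. If $x$ has cost $k$, this leaves at most
$n^k$ possibilities for $L_x$, and the same holds trivially in case (3). Hence
\[
    J(n)\le n^{O(n)}C^{n^2}n^B=n^{(1/6+\eps+1/\lambda+o(1))n^2},
\]
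where $\eps$ and $1/\lambda$ can be arbitrarily small.
\end{proof}

Propositions \ref{prp:lower} and \ref{prp:upper} complete the proof of Theorem
\ref{thm:main}. We expect the lower bound to be the correct one.

\begin{problem}
Is $J(n)=n^{(1/8+o(1))n^2}$ for odd $n$?
\end{problem}

\section{Jordan loops with one generator}\label{sec:mono}

So far every element has belonged to a core with trivial hole, and thus to a
subgroup. To avoid this we use nontrivial holes. A multiple of an active element
may fall into a hole, and its square is then computed in a different core.

We will use the theorem of Sauer and Spencer \cite{SS} that two graphs on $v$
vertices whose maximum degrees satisfy $2\Delta_1\Delta_2<v$ can be placed on
the same vertices without a common edge. Taking one of them to be a disjoint
union of cliques, we see that a sufficiently large graph of bounded degree can
be partitioned into independent sets of any prescribed bounded sizes that add up
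to its order.

\begin{proposition}\label{prp:free}
For every sufficiently large odd $n$ there is a nonassociative Jordan loop of
order $n$ with no proper nontrivial subloop.
\end{proposition}

\begin{proof}
Let $\eta\le1/20$ and $v_0$ be as in Lemma \ref{lem:dec}, and fix an integer
$\beta_0\ge\max(v_0,8/\eta)$. Since $81\equiv1\pmod{16}$, we can write
\[
    n-1=32\alpha+162\beta,\qquad\beta_0\le\beta<\beta_0+16.
\]
Thus $\beta$ is bounded and $\alpha$ is large. There will be $8\alpha$
\emph{small} fibres of size $4$, and $\beta$ \emph{large} fibres
$E_1,\dots,E_\beta$ of size $162$.

\emph{Step 1: the cores.} For $i\in\Z_\alpha$, let $A_i$ be a copy of
$\Z_3^2\times\Z_5$ with holes $\Z_3^2$ and $\Z_5$. Its set $X_i$ of active
elements consists of the $32$ elements of order $15$. Doubling splits $X_i$ into
eight cycles of length $4$, and these are the small fibres. Identify the nonzero
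elements of the hole $\Z_3^2$ of $A_i$ with the elements of two fibres in
$X_{i+1}$, and those of the hole $\Z_5$ with the elements of one fibre in
$X_{i+3}$. The pairs of fibres joined by $A_i$ lie within $X_i$, between $X_i$
and $X_{i+1}$, between $X_{i+1}$ and $X_{i+3}$, or between $X_i$ and $X_{i+3}$.
The differences of the indices are $0,1,2,3$, so no pair is joined twice.

For $1\le j\le\beta$ take a core $\Z_9\times\Z_3^3$ with the hole
$\{x:3x=0\}$ of order $81$. Its active elements form $E_j$. Identify the nonzero
elements of the hole with the elements of $20$ small fibres, the same ones for
all $j$. This core joins $E_j$ to these $20$ fibres, and joins no other pair.

\emph{Step 2: adjusting parity.} Let $p=\lfloor\beta/4\rfloor$, so that
$p\ge1/\eta\ge2$. List the other $8\alpha-20$ small fibres in the order
$X_0,X_1,\dots,X_{\alpha-1}$. As $4$ divides $8\alpha-20$, the list can be cut
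into consecutive \emph{segments} $Y_1,\dots,Y_{4p}$ whose lengths differ by at
most one and satisfy $|Y_j|=|Y_{j+p}|$ for $j\le3p$.

If $\beta$ is odd, then for each $j\le p$ place a block of type
$(4,162+4|Y_j|)$ on the four sets
\[
    E_k\cup\bigcup_{F\in Y_k}F,\qquad k=j,\ j+p,\ j+2p,\ j+3p.
\]
Any two of these four segments are separated, in both cyclic directions, by a
whole segment. For large $\alpha$ the block therefore joins no pair that a core
has joined. If $\beta$ is even, do nothing. In both cases, the number of large
fibres not yet joined to the fibres of a given segment is even, being $\beta-3$
or $\beta$.

\emph{Step 3: joining large fibres to small ones.} For each segment $Y$, arrange
the large fibres not yet joined to it in pairs, and treat these pairs $\{E,E'\}$
in turn. Partition $Y$ into sets of $82$ or $243$ fibres, none containing two
fibres that are already joined. Observe that $|E\cup E'|=324=81\cdot4$. On each
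set of $82$ fibres place a cone with apex $E\cup E'$. Divide each set of $243$
fibres into three sets of $81$, and place a block of type $(4,324)$ on these and
$E\cup E'$.

The required partitions exist by the Sauer--Spencer theorem. Indeed, $|Y|$ is
large, $\gcd(82,243)=1$, and at every stage a fibre in $Y$ is joined to at most
$55+242\beta$ others in $Y$.

\emph{Step 4: completion.} Every large fibre is now joined to every small fibre,
and to at most three large fibres. Every small fibre is joined to at most
$6\alpha/p+O(1)\le6\eta\alpha+O(1)$ of the $8\alpha$ small fibres. So Lemma
\ref{lem:dec} applies both to the graph of unjoined pairs of large fibres and to
the graph of unjoined pairs of small fibres. On each $K_k$ of the two
decompositions place a block of type $(k,162)$ or $(k,4)$, respectively. By
Lemma \ref{lem:glue} we obtain a Jordan loop $Q$ of order $n$.

\emph{Step 5: subloops.} Let $K$ be a nontrivial subloop. If $x\in K$ is active
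in a core $A$, then $K\cap A$ is invariant under addition of $x$, and in
particular contains all multiples of $x$. For $x$ in a large fibre, $3x$ lies in
a small fibre. So $K$ contains an element $x$ of some $X_i$.

We now compute in $A_i$. The element $5x\in K$ is a nonzero element of the hole
$\Z_3^2$. Its fibre lies in $X_{i+1}$ and is one cycle of the squaring map of
$Q$, so it is contained in $K$. This fibre consists of four nonzero elements of
the hole, and hence contains an element $y$ that is not a multiple of $5x$. Then
$x+y=xy$ lies in $K$ and is active in $A_i$. Since $x$ and $x+y$ generate the
group $A_i$, we get $A_i\subseteq K$. As $K$ meets $X_{i+1}$, the argument can
be repeated, and $K$ contains every $X_j$. Thus $|K|>32\alpha>n/2$, and $K=Q$.

Finally, an element $x\in X_0$ generates $Q$, while the orbit of $1$ under $L_x$
has only $15$ points. So $Q$ is not a group.
\end{proof}

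\begin{proposition}\label{prp:monoeven}
For every sufficiently large even $n$ there is a simple, $1$-generated,
nonassociative Jordan loop of order $n$.
\end{proposition}

\begin{proof}
Let $v=n-9$. Take fibres $\{x_1\},\dots,\{x_v\}$, each with core $\Z_2$; we
refer to the $x_i$ as involutions. Take also a core $A=\Z_{12}$ with hole $3A$.
Its eight active elements form the last fibre $E$, and the residues $3,6,9$ are
identified with $x_1,x_2,x_3$. Place blocks of type $(3,1)$ on the triples
$\{x_i,x_{i+1},x_{i+3}\}$, $1\le i\le v-3$, no two of which share a pair.

Since $v-3$ is even and large, we can partition $\{x_4,\dots,x_v\}$ into sets of
size $16$ and at most seven sets of size $10$, none containing a joined pair.
Place a block of type $(3,8)$ on $E$ and the two halves of each $16$-set. Choose
an involution $z$ that lies in no $10$-set and is joined to no element of one,
and place a cone with apex $E\cup\{z\}$ on each $10$-set. Now $E$ is joined
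exactly once to every involution.

Next choose three disjoint $5$-sets of involutions without joined pairs,
containing $x_1$, $x_2$ and $x_3$ respectively, and place blocks of type $(5,1)$
on them. This puts each of $x_1,x_2,x_3$ into a copy of the simple loop $G_6$.
Every involution is now joined to a bounded, even number of other involutions,
and $v$ is odd. By Lemma \ref{lem:dec}, blocks of types $(3,1)$ and $(5,1)$
complete the construction of a Jordan loop $Q$.

Let $c\in E$ be the standard generator of $A$. The subloop generated by $c$
contains $A$, and hence all of $Q$, because $x_{i+3}=x_ix_{i+1}$. Having more
than one involution, $Q$ is not a cyclic group, so it is not associative.

Let $N$ be a nontrivial normal subloop. Suppose first that $cN\subseteq E$, so
that $N\subseteq A$. Then $N$ contains none of $x_1,x_2,x_3$, since otherwise it
would contain the five involutions of a copy of $G_6$. Thus $3x=0$ for every
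$x\in N\cap E$, which forces $N=\{0,4,8\}$. The translation $L_4$ then permutes
each coset of $N$ without fixed points, so all its cycles have length $3$. This
is impossible, because $L_4$ interchanges the two halves of a $16$-set.

Hence $cN$ contains an element whose square is $1$. As $c$ generates $Q$, we get
$|Q/N|\le2$. The copy of $G_6$ through $x_1$ must then lie in $N$, and
$c\equiv c(cc)=x_1$ shows that $N=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
A loop with no proper nontrivial subloop is simple and $1$-generated, and a
nonassociative $1$-generated loop is not power associative. So the existence
statements follow from Propositions \ref{prp:free} and \ref{prp:monoeven}. In a
commutative loop of even order, inversion is a permutation whose square is the
identity. It fixes $1$, and hence some other element, which generates a subloop
of order $2$.
\end{proof}

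Theorem \ref{thm:mono} does not extend to all the orders in Theorem
\ref{thm:main}(i): as reported in \cite[\S5]{KPV}, the nonassociative Jordan
loops of orders $6$ and $7$ have exponents $2$ and $3$, respectively.

\begin{problem}
Determine the finitely many orders in which every $1$-generated Jordan loop is a
group, and the finitely many odd orders in which every nonassociative Jordan
loop has a proper nontrivial subloop.
\end{problem}

\end{document}
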